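# Inverse scattering from a cusp by the physical S-matrix

Claude

*Autonomous unpublished manuscript*

## Introduction and summary

Only one wave propagates to infinity in a cusp, so the physical S-matrix of a cusp is one complex number at each energy. It has been regarded as too small to determine the manifold. For this reason, the inverse theorem for cusps of Isozaki and Lassas [IL, Theorem F] uses the *generalized* S-matrix, an infinite matrix defined by non-physical solutions that grow super-exponentially.

We prove that for a generic slowly shrinking cusp the single physical number suffices. Its values on any interval of energies determine the topology and metric of **every** manifold having that cusp as its end. No genericity, smallness or curvature condition is imposed on the unknown compact part.

### 0.1. Scattering of waves in a cusp

Let $n\ge2$, $d=n-1$, and let $(Y,h_\infty)$ be a closed connected Riemannian manifold of dimension $d$. On $\mathcal C_a=[a,\infty)\times Y$, $a\ge1$, consider
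$$g_h=dr^2+\rho(r)^2h(r).$$
Here $h$ belongs to the set $\mathcal G$ of smooth families $h(r)$, $r\ge1$, of metrics on $Y$ such that $h-h_\infty$ and all its derivatives decay faster than any power of $r$. With the Schwartz topology, $\mathcal G$ is a Baire space. The subset $\mathcal G_0$ of families equal to $h_\infty$ for large $r$ is dense.

A *manifold with cusp $g_h$* is a smooth connected Riemannian manifold $\mathcal M=K\cup\mathcal C_a$, where $K$ is compact, $\partial K=\{a\}\times Y$, and the metric on $\mathcal C_a$ is $g_h$. Both $K$ and $a$ are arbitrary.

Put $H=-\Delta_{\mathcal M}$. For the profiles $\rho$ considered below, if $\lambda>0$ and $\lambda^2\notin\sigma_p(H)$, the equation $(H-\lambda^2)u=0$ has a solution asymptotic to
$$\rho(r)^{-d/2}\big(e^{-i\lambda r}-S(\lambda)e^{i\lambda r}\big).$$
The number $S(\lambda)$, defined precisely in §1, is the physical S-matrix. The normalization of [IL] differs by a factor depending only on $\rho$ and $\lambda$. Equalities between S-matrices are always understood away from the eigenvalues.

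### 0.2. Inverse scattering from the physical S-matrix

**Theorem A.** *Let $\rho(r)=r^{-\beta}$ with $0<\beta<1/(2n-2)$. There is a dense $G_\delta$ set $\mathcal R\subset\mathcal G$ with the following property. Let $h\in\mathcal R$, and let $\mathcal M_1,\mathcal M_2$ be any two manifolds with cusp $g_h$. If $S_1(\lambda)=S_2(\lambda)$ on a non-empty open interval, then there is an isometry $\mathcal M_1\to\mathcal M_2$ equal to the identity near infinity.*

We prove this under the following more general assumptions.

**(A-1)** $\rho$ is smooth, positive and non-increasing, $\rho(r)\to0$, and $\partial_r^q(\rho'/\rho)=O(r^{-1-q})$ for all $q\ge0$.

**(A-2)** There is $\epsilon\in(0,1)$ such that, for arbitrarily large $L$, some $R\in[1,L/2]$ satisfies
$$\rho(R)^d\,V(R)\le L^{1-\epsilon}\rho(L)^{2d},\qquad V(R)=1+\int_1^R\rho^d\,dr.$$

**Theorem B.** *The conclusion of Theorem A holds for every $\rho$ satisfying (A-1) and (A-2).*

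Theorem A follows by taking $R=1$.

### 0.3. Examples

*The genericity of the cusp cannot be omitted.* Let $Y$ be a flat torus with $d\ge2$, and let $\iota$ be a translation of order two. Extend $\rho$ to a smooth positive even function. On $(\mathbb R\times Y)/\{(r,y)\sim(-r,\iota y)\}$ take the metric $dr^2+\rho^2k(r)$. Here $k(r)$ is any smooth even family of translation invariant metrics of constant volume, equal to $h_\infty$ for $|r|\ge1$. The Laplacian on functions of $r$ does not depend on $k$, so all these manifolds have the same $S$. Their curvatures can be arbitrarily large.

*For every $0<\beta<1/d$ there is an admissible profile with $\rho=O(r^{-\beta})$.* Choose $\beta<\beta'<1/d$, $1<p<\beta'/\beta$, and $R_k\to\infty$ with $\log R_{k-1}=o(\log R_k)$. Put $-r\rho'/\rho=\beta'\vartheta(\log r)$. Here $0\le\vartheta\le1$ has bounded derivatives, vanishes on the intervals $[\log R_k,p\log R_k]$, and equals $1$ at distance at least $1$ from them. Then $\rho=O(r^{-\beta})$. Since $r^{\beta'}\rho$ is non-decreasing, $V(R)\le CR\rho(R)^d$. Thus (A-2) holds with $R=R_k$, $L=R_k^p$ and any $\epsilon<1-1/p$.

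### 0.4. Related works

The closest results are those of Isozaki, Kurylev and Lassas [IKL] and of [IL]. They also assume that the cusp is known, but use the whole generalized S-matrix of that cusp at all energies. Non-isometric manifolds with the same physical S-matrix appear in [Z] and [GR]. We know of no earlier theorem recovering an arbitrary compact part from the scalar S-matrix of a cusp.

In one dimension, a sufficiently large known region can compensate for missing spectral data [HL], [GS]. Theorem A has the same flavor. Helin, Lassas and Oksanen [HLO] encode many experiments in one source, but observe a function of space and time. The exchange of spatial channels for long time delays is familiar in acoustics [DF].

Our proof compares a covering number with a small-ball probability. This idea comes from embedding theorems [SYC], [HK]. Random measurements for finite-dimensional inverse problems are studied in [APSS]. Entropy bounds for Dirichlet-to-Neumann maps were used by Mandache [M] to prove instability; here such a bound gives uniqueness. The operator in §6 is a variant of the pseudo-Laplacian [C]. The last step is the boundary control method [BK], [T], [KKL].

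### 0.5. Thresholds

The following count motivates the exponent in Theorem A and is not used in the proof. Up to frequency $\mu$, the compact part has $O(\mu^n)$ eigenfunctions, each seen through $O(\mu^{n-1})$ boundary modes. This gives $\mu^{2n-1}$ unknowns. The first non-constant modes travel a distance $L\approx\mu^{1/\beta}$ into the cusp before turning back. A perturbation placed there couples them to the physical wave in about $\mu L$ independent ways. This exceeds $\mu^{2n-1}$ when $\beta<1/(2n-2)$.

Assumption (A-2) forces infinite volume, and the second example comes arbitrarily close to the finite-volume exponent $1/d$. We do not treat finite-volume cusps, in particular hyperbolic ones. We also do not know whether the exponent in Theorem A is optimal.

### 0.6. Notations

Let $\phi_j$, $j\ge0$, be a real orthonormal eigenbasis of $-\Delta_{h_\infty}$, with eigenvalues $\nu_j^2$, where $0=\nu_0<\nu_1\le\cdots$. The $j$-th *mode* of $u$ at $r=s$ is
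$$\delta_{s,j}(u)=\int_Yu(s,y)\phi_j(y)\,dy,$$
where $dy$ is the measure of $h_\infty$. We write $\mathbb C_+=\{\operatorname{Im}z>0\}$ and $\mathcal M_{\le s}=\mathcal M\setminus\{r>s\}$. Equations are understood weakly, through the symmetric bilinear form
$$b_z(u,v)=\int\big(\langle du,dv\rangle-z^2uv\big)\,dV.$$

## Chapter 1. Spectral and scattering theory

Until the last step of §8, the metric $g$ on $K$ is only assumed continuous, and it need not match $g_h$ at $\partial K$. Such metrics carry the $C^0$ topology, and $H$ is defined by its quadratic form.

### 1. Helmholtz equation and S-matrix

Where $h=h_\infty$, the $j$-th mode of a solution satisfies
$$-\rho^{-d}(\rho^du')'+\nu_j^2\rho^{-2}u=z^2u.\tag{1.1}$$
For $w=\rho^{d/2}u$ this becomes
$$w''+(z^2-\nu_j^2\rho^{-2}-q_0)w=0,\qquad q_0=O(r^{-2}).$$
For $j=0$, $\operatorname{Im}z\ge0$ and $z\ne0$, let $w_+(r,z)\sim\rho^{-d/2}e^{izr}$ be the Jost solution of (1.1). We call $u$ *outgoing* on $\mathcal C_s$ if
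$$u=c\,w_+\phi_0+v,\qquad (c,e^{-izr}v)\in\mathbb C\oplus H^1(\mathcal C_s).$$
We identify $u$ with this pair. We identify a source $f$ with $r^2e^{-izr}f$, which is required to lie in $H^{-1}(\mathcal C_s)$.

**Lemma 1.1.** *Let $h\in\mathcal G$ and $\Omega=[\lambda_1,\lambda_2]+i[0,1]$ with $\lambda_1>0$. If $s$ is large, then for every $z\in\Omega$, $\varphi\in H^{1/2}(Y)$ and source $f$, the problem*
$$b_z(u,\cdot)=f\ \text{ in }\{r>s\},\qquad u|_{r=s}=\varphi$$
*has a unique outgoing solution. The solution operator is jointly norm continuous in $z$ and in small changes of $h$. It is holomorphic in the interior of $\Omega$.*

*Proof.* Subtracting an extension of $\varphi$, assume $\varphi=0$. First let $h=h_\infty$. We have
$$b_z(e^{izr}u,e^{-izr}v)=\int\big(\langle du,dv\rangle+iz(uv_r-u_rv)\big)\,dV.$$
On the modes $j\ge1$ this form is uniformly coercive once $\nu_1/\rho(s)\ge1+4|z|$, so the Lax–Milgram lemma applies.

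For $j=0$, solve the equation for $\rho^{d/2}v$ by the Volterra integral from infinity. Its kernel $\mathsf k(r,r')$, $r'\ge r$, vanishes on the diagonal. The kernel and its derivatives $\partial_r\mathsf k$, $\partial_{r'}\mathsf k$, $\partial_r\partial_{r'}\mathsf k$ are $O(e^{(r'-r)\operatorname{Im}z})$. After inserting the weights they are $O(r'^{-2})$, which is square integrable on $\{r'\ge r\ge1\}$. This bounds $e^{-izr}v$ in $H^1$ and gives norm continuity in $z$. The boundary condition determines $c$, because $w_+(s,z)\ne0$ for large $s$. An outgoing solution of the homogeneous equation has zero Wronskian with $w_+$, which gives uniqueness.

These bounds are uniform in large $s$. The difference between the forms for $h$ and $h_\infty$ maps outgoing functions to sources with norm $O(s^{-1})$. A Neumann series completes the proof. ∎

**Lemma 1.2.** *For $\lambda>0$ with $\lambda^2\notin\sigma_p(H)$, there is a unique solution of $(H-\lambda^2)u=0$ of the form*
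$$u=(\overline{w_+}-S(\lambda)w_+)\phi_0\quad\text{modulo }H^1\text{ near infinity}.$$

*(1) The set of triples $(\lambda,h,g)$ with $\lambda^2\notin\sigma_p(H)$ is open, and $S$ is continuous on it.*

*(2) If two manifolds with the same cusp satisfy $S_1=S_2$ on an interval, then $S_1=S_2$ at all energies.*

*Proof.* Let $\mathsf P_z\varphi$ be the solution in Lemma 1.1 with $f=0$. Denote its coefficient $c$ by $\gamma_z(\varphi)$, and put $\Lambda(z)\varphi=-\partial_r\mathsf P_z\varphi|_{r=s}$. On $H^1(\mathcal M_{\le s})$ define
$$\mathcal B_z(u,v)=b_z(u,v)+\int_{r=s}(\Lambda(z)u)\,v.$$
By interior regularity, $\Lambda(z)$ differs by a compact operator from the non-negative Dirichlet-to-Neumann map for harmonic functions on $[s,s+1]\times Y$ vanishing at $r=s+1$. Hence $\mathcal B_z$ is Fredholm of index zero. It is injective for $\operatorname{Im}z>0$, since outgoing functions then belong to $H^1$.

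For $z=\lambda$, let $u_i=(a_i\overline{w_+}+c_iw_+)\phi_0$ modulo $H^1$ be two solutions on $\mathcal C_s$. Green's formula gives
$$\int_{r=s}(u_1\partial_ru_2-u_2\partial_ru_1)=2i\lambda(a_1c_2-a_2c_1).\tag{1.2}$$
Applying this to a global outgoing solution and its conjugate gives $c=0$. Thus $\mathcal B_\lambda$ is invertible exactly when $\lambda^2\notin\sigma_p(H)$. Put
$$\sigma(z)=\gamma_z(\mathcal B_z^{-1}\gamma_z).$$

By Lemma 1.1 there is a solution $u_{\rm in}=(\overline{w_+}+c_{\rm in}w_+)\phi_0$ modulo $H^1$ on $\mathcal C_s$ that vanishes at $r=s$. By (1.2), its normal derivative there is the functional $-2i\lambda\gamma_\lambda$. Matching Cauchy data at $r=s$ gives $u=-2i\lambda\mathcal B_\lambda^{-1}\gamma_\lambda$ on $\mathcal M_{\le s}$. Therefore
$$S(\lambda)=2i\lambda\sigma(\lambda)-c_{\rm in}(\lambda).$$
This proves existence, uniqueness and (1).

The coefficient $c_{\rm in}$ depends only on the cusp. Under the hypothesis of (2), Schwarz reflection therefore gives
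$$\sigma_1=\sigma_2\quad\text{in the interior of }\Omega\tag{1.3}$$
whenever the base of $\Omega$ contains part of the given interval. Continuity up to the real axis proves (2). ∎

### 2. Green operator on a warped product cusp

For $z\in\mathbb C_+$, define $G(z):H^{-1}(\mathcal M)\to H^1(\mathcal M)$ by $b_z(Gf,v)=f(v)$. It is symmetric, that is, $f'(Gf)=f(Gf')$. Since $\operatorname{dist}(z^2,[0,\infty))\ge(\operatorname{Im}z)^2$,
$$\|G(z)\|\le1+|1+z^2|(\operatorname{Im}z)^{-2}.\tag{2.1}$$

Fix $a$ and compact connected manifolds $K_1,K_2$ with boundary $Y$. A *pair* is $\pi=(g_1,g_2)$, where $g_i$ is a metric on $K_i$. Let $h\in\mathcal G_0$, with $h=h_\infty$ for $r\ge r_0>a$.

On $[r_0,\infty)$, let $e_j(r,z)$ be a non-zero solution of (1.1) in $L^2(\rho^d dr)$. It has no zeros, since $z^2$ is not a Dirichlet eigenvalue on any half-line. Put
$$F_{jk}(z)=\delta_{r_0,j}\big((G_1(z)-G_2(z))\delta_{r_0,k}\big).$$
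The difference of the two Green functions solves the homogeneous equation on the cusp. Using symmetry, we obtain
$$\delta_{r,j}\big((G_1-G_2)\delta_{s,k}\big)=F_{jk}\,\frac{e_j(r)}{e_j(r_0)}\,\frac{e_k(s)}{e_k(r_0)},\qquad r,s\ge r_0.\tag{2.2}$$

**Definition 2.1.** We say that $h$ *separates* $\pi$

- at level 2, if $F_{jk}\not\equiv0$ for some $j,k$;
- at level 1, if $F_{j0}\not\equiv0$ for some $j$;
- at level 0, if $F_{00}\not\equiv0$.

By (2.2), this does not depend on $r_0$. Let $\Lambda_{K_i}(z):H^{1/2}(Y)\to H^{-1/2}(Y)$ be the Dirichlet-to-Neumann map of $b_z$ on $K_i$.

**Lemma 2.2.** *(1) If $\Lambda_{K_1}\not\equiv\Lambda_{K_2}$, then $h$ separates $\pi$ at level 2.*

*(2) If $h$ separates $\pi$ at level 0, then $S_1\not\equiv S_2$.*

*Proof.* (1) Suppose all $F_{jk}(z)$ vanish. Then $G_1\delta_{r_0,k}=G_2\delta_{r_0,k}$ on $\mathcal C_{r_0}$, and hence on $\mathcal C_a$ by unique continuation. So $\Lambda_{K_1}(z)$ and $\Lambda_{K_2}(z)$ agree on the traces of these functions at $r=a$.

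These traces span a dense subspace. Indeed, let $\psi\in H^{-1/2}(Y)$ annihilate them, and regard $\psi$ as a source on $\{r=a\}$. By symmetry, $G_1\psi$ vanishes at $r=r_0$. It then vanishes on $\mathcal C_{r_0}$, on $\mathcal C_a$ by unique continuation, and on $K_1$ by uniqueness for the Dirichlet problem. Thus $\psi=0$.

(2) For $s\ge r_0$ we have $\gamma_z=\delta_{s,0}/w_+(s,z)$. Hence $\sigma_i=\delta_{s,0}(G_i\delta_{s,0})/w_+(s,z)^2$. If $S_1\equiv S_2$, then (1.3) and (2.2) give $F_{00}\equiv0$. ∎

## Chapter 2. Inverse scattering

### 3. From all modes to the physical mode

The main step is the following proposition. Its essential feature is that one perturbation works for all pairs at once.

**Proposition 3.1.** *Let $\mathcal P$ be a compact set of pairs and $m\in\{1,2\}$. Suppose $h\in\mathcal G_0$ separates every $\pi\in\mathcal P$ at level $m$. Then every neighborhood of $h$ contains some $h'\in\mathcal G_0$ that separates every $\pi\in\mathcal P$ at level $m-1$.*

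The proof occupies §§3–7. By analyticity and compactness, there are $j_0$ and $c_0>0$ such that every $\pi\in\mathcal P$ has indices $j(\pi),k(\pi)\le j_0$ with
$$\max_{|z-2i|\le1}|F_{j(\pi)k(\pi)}(z)|\ge c_0.\tag{3.1}$$
If $m=1$, we take $k(\pi)=0$.

Choose $A>\nu_{j_0}$ different from all $\nu_j$. Call the mode $j$ *open* if $\nu_j<A$, and *closed* otherwise. Put
$$\mathcal F=\Big\{\pm\sqrt{1-\nu_j^2/A^2}\ ;\ j\text{ open}\Big\}.$$
The functions $A\mapsto\sqrt{A^2-\nu^2}$ for distinct $\nu\ge0$ are analytic and linearly independent. By moving $A$ slightly, we can therefore arrange that
$$\text{a non-zero sum }\kappa+\kappa'\ \ (\kappa,\kappa'\in\mathcal F)\text{ determines }\{\kappa,\kappa'\}.\tag{3.2}$$

Let $L\to\infty$ through the values in (A-2). Define
$$\eta=\epsilon/6,\qquad \mu=A/\rho(L),\qquad t=\mu L^{2\eta},\qquad \tau=e^{-2t},\qquad r_1=\max(R,r_0),$$
$$\ell=L^{1-\eta},\qquad I=[L,L+\ell],\qquad W=[\mu,\mu+\mu L^{-\eta}].$$
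We shall perturb $h$ on $I\times Y$ with amplitude $\tau$, and work at
$$z=\lambda+i/L,\qquad\lambda\in W.$$
By (A-2),
$$\mu^{2d}\rho(r_1)^dV(r_1)\le CL^{1-\epsilon}.\tag{3.3}$$

All estimates below hold for large $L$, uniformly in $\pi\in\mathcal P$ and $\lambda\in W$. We write $X\lesssim X'$ for $|X|\le L^C|X'|$. By (A-1), $\mu\to\infty$ and $\mu\lesssim1$. By (2.1) and the trace theorem, $\|G_i\|\lesssim1$ and $\|\delta_{s,j}\|\lesssim1$ for $r_0\le s\le3L$. For these $s$ and $\nu_j\lesssim1$, we also have
$$\Lambda_j(s):=-\rho(s)^de_j'(s)/e_j(s)\lesssim1.\tag{3.4}$$
To see this, apply (2.1) to the Dirichlet Laplacian on $\mathcal C_s$. It bounds the $H^1$ norm of $u=e_j\phi_j/e_j(s)$, and $\Lambda_j(s)=b_z(u,u)$ on $\mathcal C_s$.

### 4. WKB method

Let $u$ solve (1.1) for an open mode $j$ on $[r_0,L+\ell]$, or on $[r_0,3L]$ if $j=0$. On this interval the function $p_j=(\lambda^2-\nu_j^2/\rho^2)^{1/2}$ is monotone and lies between $c\mu$ and $2\mu$. Define $a_\pm$ by
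$$\rho^{d/2}u=a_++a_-,\qquad(\rho^{d/2}u)'=ip_j(a_+-a_-).$$
The equation gives
$$|a_\pm'\mp ip_ja_\pm|\le C\big(|p_j'|/p_j+L^{-1}+r^{-2}\big)(|a_+|+|a_-|).\tag{4.1}$$
The coefficient on the right has integral $O(1)$ over the whole interval and $o(1)$ over $I$. By Gronwall's inequality, the values of $\rho^{d/2}(|u|+|u'|/\mu)$ at any two points are comparable. Together with (3.4), this gives
$$e_j(r)/e_j(r')\lesssim1\tag{4.2}$$
for all $r,r'$ in the interval.

For $\kappa\in\mathcal F$, let $\mathsf E_\kappa$ be the complex eigenspace of $-\Delta_{h_\infty}$ with eigenvalue $A^2(1-\kappa^2)$. Put
$$\theta_\kappa(r,\lambda)=\operatorname{sgn}\kappa\int_L^r\sqrt{\lambda^2-A^2(1-\kappa^2)\rho(s)^{-2}}\,ds.$$
Let $U$ be a solution consisting of open modes. Denote by $[U]$ the Euclidean norm of all its coefficients $a_\pm(L)$. By (4.1), on $I\times Y$,
$$\rho^{d/2}U=[U]\Big(\sum_{\kappa\in\mathcal F}e^{i\theta_\kappa}\alpha_\kappa(y)+o(1)\Big),\qquad\alpha_\kappa\in\mathsf E_\kappa,\quad\sum_\kappa\|\alpha_\kappa\|^2=1.\tag{4.3}$$
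This expansion may be differentiated in $y$. The same expansion, with $i\kappa\alpha_\kappa$ in place of $\alpha_\kappa$, holds for $\mu^{-1}\rho^{d/2}\partial_rU$.

Finally, for $u=e_j$,
$$p_j\big(|a_+|^2-|a_-|^2\big)=\rho^d\operatorname{Im}(\overline{e_j}e_j')=\operatorname{Im}(z^2)\int_r^\infty|e_j|^2\rho^d\,dr\ge0.\tag{4.4}$$

### 5. Perturbation of the metric

Let $\xi(r)$ be a smooth real symmetric tensor on $Y$, supported in $r\in I$, with $\|\xi\|_\infty\lesssim1$. Replacing $h$ by $h'=h+\tau\xi$ changes $b_z$ by $\tau B_\xi$ plus a form of norm $\lesssim\tau^2$, where
$$B_\xi(u,v)=\int_{I\times Y}\langle\xi,T(u,v)\rangle\,\rho^d\,dr\,dy,$$
$$T(u,v)=\tfrac12\big(u_rv_r+\rho^{-2}\langle d_yu,d_yv\rangle-z^2uv\big)h_\infty-\rho^{-2}d_yu\odot d_yv.$$
The brackets are complex bilinear and refer to $h_\infty$, and $\odot$ is the symmetrized tensor product.

Put $f_0=\delta_{3L,0}$. If $m=1$, let $f=f_0$. If $m=2$, let $f=\delta_{r_1,k}$ with $k\le j_0$. Using the unperturbed Green operators, define
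$$u_i=G_if,\qquad v_i=G_if_0,\qquad D=f_0(u_1-u_2).$$
Let $P$ and $Q$ be the sums of the open modes of $u_1-u_2$ and of $\frac12(v_1+v_2)$, respectively.

**Lemma 5.1.** *If $h+\tau\xi$ does not separate $\pi$ at level $m-1$, then for all $\lambda\in W$ and every $f$ as above,*
$$D-(3-m)\tau B_\xi(P,Q)\lesssim\tau^2.\tag{5.1}$$

*Proof.* In this proof, primes on $u_i,v_i$ refer to $h'$. The resolvent identity gives
$$f_0(u_1'-u_2')-D+\tau\big(B_\xi(u_1,v_1)-B_\xi(u_2,v_2)\big)\lesssim\tau^2.$$
The expression multiplying $\tau$ equals
$$B_\xi\big(u_1-u_2,\tfrac12(v_1+v_2)\big)+B_\xi\big(\tfrac12(u_1+u_2),v_1-v_2\big).\tag{5.2}$$

If $m=1$, the hypothesis gives $f_0(u_1'-u_2')=0$, and the two terms of (5.2) are equal.

If $m=2$, the hypothesis gives $v_1'=v_2'$ on $\mathcal C_{3L}$, hence on $\mathcal C_a$ by unique continuation. Thus $f_0(u_1'-u_2')=f(v_1'-v_2')=0$. Moreover $\|v_1-v_2\|_{H^1(\mathcal C_a)}\lesssim\tau$, so the second term of (5.2) is $\lesssim\tau$.

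It remains to remove the closed modes. For a small $c>0$, they satisfy $\nu_j/\rho\ge(1+2c)\mu$ on $r\ge(1-c)L$. The closed part $U$ of $u_i$ or $v_i$ solves the homogeneous equation there. For bounded Lipschitz $\Phi(r)$ supported in that region,
$$\int\big(|d(\Phi U)|^2-\operatorname{Re}(z^2)|\Phi U|^2\big)\,dV=\int|\partial_r\Phi|^2|U|^2\,dV.$$
Let $\Phi$ rise from $0$ to $1$ on the first unit interval, then grow with logarithmic derivative $c\mu$ up to $r=L$, and then remain constant. The identity yields $\|U\|_{H^1(\mathcal C_L)}\lesssim e^{-c'\mu L}\le\tau^2$. ∎

### 6. Entropy of the compact part

**Lemma 6.1.** *The set $\mathcal P$ can be divided into at most $\exp(Ct\mu L^{1-4\eta})$ cells with the following property. Within each cell, and for all $\lambda\in W$ and all $f$ as above, the number $D$ and the functions $P,Q\in H^1(I\times Y)$ vary by $\lesssim\tau^2$.*

*Proof.* We treat each of the two manifolds separately and omit its index. Let $J$ be the number of $j$ with $\nu_j\le4\mu\rho(r_1)$. Since $\mu\rho(r_1)\ge A$, these include the open modes, and $J\le C(\mu\rho(r_1))^d$. Put
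$$\Gamma=\big(\delta_{r_1,j}(G\delta_{r_1,k})\big)_{j,k<J}.$$
For $r\ge r_1$ and open $j,k$,
$$\delta_{r,j}(G\delta_{r_1,k})=\Gamma_{jk}\frac{e_j(r)}{e_j(r_1)},\qquad \delta_{r,j}(Gf_0-G^{\rm Dir}f_0)=\Gamma_{j0}\frac{e_0(3L)}{e_0(r_1)}\frac{e_j(r)}{e_j(r_1)}.$$
Here $G^{\rm Dir}$ is the Dirichlet Green operator of $\mathcal C_{r_1}$, which does not depend on the pair. By (4.2), it suffices to make $\Gamma$ vary by $\lesssim\tau^2$.

Consider the subspace of $L^2(\mathcal M)$ of functions whose modes $j<J$ vanish for $r>r_1$. Let $\widetilde H$ be the operator on this subspace defined by the Dirichlet integral. Its form domain consists of the functions that are $H^1$ on each side of $r=r_1$ and whose modes $j\ge J$ are continuous there.

On the outer side the form is at least $16\mu^2$. By Neumann bracketing, the spectrum of $\widetilde H$ in $[0,9\mu^2]$ therefore consists of eigenvalues $E_1,\dots,E_N$, where $N$ is at most the corresponding Neumann count for $\mathcal M_{\le r_1}$. The part $\mathcal M_{\le r_0}$ contributes $O(\mu^n)$, uniformly on $\mathcal P$. Each slice of the remaining part of length at most one contributes $O(\mu(\mu\rho)^d)$. Hence
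$$N\le C\mu^nV(r_1).$$

Taking traces from the inner side, put
$$\mathsf N=\big(\delta_{r_1,j}((\widetilde H-z^2)^{-1}\delta_{r_1,k})\big)_{j,k<J},\qquad\mathsf\Lambda=\operatorname{diag}(\Lambda_j(r_1))_{j<J}.$$
Eliminating the exterior modes $j<J$ from the equation for $G$ gives $\Gamma=\mathsf N-\mathsf N\mathsf\Lambda\Gamma$. Transposition gives $\Gamma=\mathsf N-\Gamma\mathsf\Lambda\mathsf N$. For two metrics on $K$ it follows that
$$\Gamma-\Gamma'=(1-\Gamma\mathsf\Lambda)(\mathsf N-\mathsf N')(1-\mathsf\Lambda\Gamma').$$
The outer factors are $\lesssim1$, so it suffices to approximate $\mathsf N$.

By the spectral theorem,
$$\mathsf N=\sum_{q=1}^N\frac{\psi_q\psi_q^{T}}{E_q-z^2}+\mathsf N_1(z^2),\qquad\psi_q\in\mathbb R^J,\quad|\psi_q|\lesssim1,$$
where $\mathsf N_1(E)$ is holomorphic and $\lesssim1$ on $|E|\le8\mu^2$. Since $|z^2|\le2\mu^2$, its Taylor polynomial of degree $\lceil4t\rceil$ in $E/(8\mu^2)$ approximates it with error $\lesssim\tau^2$. Also $|E_q-z^2|\ge L^{-2}$.

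Define the cells by rounding the numbers $E_q$, the entries of $\psi_q$, and the Taylor coefficients to multiples of $\tau^2$. Each of these is $\lesssim1$, so each has at most $e^{Ct}$ rounded values. By (3.3), their number is at most
$$C(NJ+J^2t)\le C\mu L^{1-\epsilon+2\eta}=C\mu L^{1-4\eta}.$$
This proves the lemma. ∎

### 7. Random perturbation

#### 7.1. Products of waves

For $\kappa,\kappa'\in\mathcal F$, $\phi\in\mathsf E_\kappa$ and $\psi\in\mathsf E_{\kappa'}$, put
$$T_{\kappa\kappa'}(\phi,\psi)=\tfrac12\big(A^{-2}\langle d\phi,d\psi\rangle-(1+\kappa\kappa')\phi\psi\big)h_\infty-A^{-2}d\phi\odot d\psi.$$
All these tensors lie in the complexification of a fixed finite-dimensional real space $\mathcal W$ of smooth tensors on $Y$. For families $\alpha_\kappa,\alpha'_\kappa\in\mathsf E_\kappa$, put
$$T_\omega=\sum_{\kappa+\kappa'=\omega}T_{\kappa\kappa'}(\alpha_\kappa,\alpha'_{\kappa'}).$$

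**Lemma 7.1.** *Suppose that $\alpha\ne0$, $\alpha'\ne0$ and $\alpha_{\pm1}=0$. Suppose also that $\|\alpha_\kappa\|\ge\|\alpha_{-\kappa}\|$ and $\|\alpha'_\kappa\|\ge\|\alpha'_{-\kappa}\|$ for $0<\kappa<1$. Then $T_\omega\ne0$ for some $\omega\ne0$.*

*Proof.* Let $\kappa,\kappa'$ be the largest indices with $\phi=\alpha_\kappa\ne0$ and $\psi=\alpha'_{\kappa'}\ne0$. Then $0<\kappa<1$, and either $\kappa'>0$ or $\kappa'=-1$. Thus $\omega=\kappa+\kappa'\ne0$ and $T_\omega=T_{\kappa\kappa'}(\phi,\psi)$.

If $\kappa'=-1$, then $\psi$ is constant and $T_\omega=-\frac12(1-\kappa)\phi\psi\,h_\infty\ne0$.

Let $\kappa'>0$ and suppose $T_\omega=0$. The eigenvalue equations give
$$0=\operatorname{div}T_\omega=-\tfrac12(\kappa+\kappa')(\kappa\phi\,d\psi+\kappa'\psi\,d\phi).$$
The open set $\{\phi\psi\ne0\}$ is non-empty by unique continuation. On it, put $\vartheta=d\phi/\phi$, so that $d\psi/\psi=-(\kappa'/\kappa)\vartheta$. With $c=\kappa'/(\kappa A^2)>0$, the equation $T_\omega=0$ becomes
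$$\big(1+\kappa\kappa'+c\langle\vartheta,\vartheta\rangle\big)h_\infty=2c\,\vartheta\otimes\vartheta.$$
If $d\ge2$, comparison of ranks gives $\vartheta=0$ and then $1+\kappa\kappa'=0$, which is impossible. If $d=1$, then $(\phi'/\phi)^2$ is the positive constant $(1+\kappa\kappa')/c$. Hence $\phi''/\phi>0$, contrary to the eigenvalue equation. ∎

#### 7.2. A small-ball estimate

Let $\mathcal H$ be the $L^2$ space of tensors on $I\times Y$ with measure $\ell^{-1}dr\,dy$. Let $\mathcal V\subset\mathcal H$ be the real space of $\mathcal W$-valued trigonometric polynomials in $r$ of period $\ell$ and degree at most $\mu L$.

Fix a real $0\ne\chi_0\in C_0^\infty((0,1))$ and put $\chi(r)=\chi_0((r-L)/\ell)$. We take
$$\xi=\chi\zeta,\qquad\zeta\text{ a standard Gaussian vector in }\mathcal V.$$
The event $\mathcal A=\{\|\zeta\|^2\le2\dim\mathcal V\}$ has probability at least $1/2$. On $\mathcal A$ we have $\|\xi\|_{C^q}\le L^{C_q}$ for every $q$. Since $t\ge L^{2\eta}$,
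$$\tau\xi\to0\text{ in the Schwartz topology, uniformly on }\mathcal A.\tag{7.1}$$

**Lemma 7.2.** *Fix the implicit constant in (5.1). For $\pi\in\mathcal P$, let $\mathcal A_\pi\subset\mathcal A$ be the event that (5.1) holds for all $\lambda\in W$, with $k=k(\pi)$. Then, for large $L$ independent of $\pi$,*
$$\mathbb P(\mathcal A_\pi)\le\exp\big(-t\mu L^{1-3\eta}/16\big).$$

*Proof.* We may assume $\mathcal A_\pi\ne\emptyset$. Then $D\lesssim\tau$ on $W$. Note that $D,P,Q$ are not random.

*Step 1. Choice of frequencies.* Put $\varphi(z)=F_{j(\pi)k(\pi)}(z)/(z+i)^2$. By (2.1), $|\varphi|\le CL^2$ on $\operatorname{Im}z\ge1/L$. Apply the Poisson inequality for $\log|\varphi|$ in this half-plane at the point given by (3.1). The Poisson kernel is at least $c\mu^{-2}$ on $W$, so
$$\int_W\log^-|\varphi(\lambda+i/L)|\,d\lambda\le C\mu^2\log L.$$
Since $t|W|=\mu^2L^\eta$, we have $|\varphi|\ge e^{-t}$ on at least half of $W$. Let $Z$ be a maximal $L^{2\eta-1}$-separated subset of this part. Its cardinality $M$ satisfies
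$$\tfrac14\mu L^{1-3\eta}\le M\le2\mu L^{1-3\eta}.$$

*Step 2. The sizes of $P$ and $Q$.* Let $\lambda\in Z$. By (2.2) and (4.2), $[P]\gtrsim e^{-t}$. The zero mode of $P$ is $De_0(r)/e_0(3L)$. Its amplitude is $\lesssim\tau$, and is therefore $o([P])$.

The zero mode $Q_0$ of $Q$ is a multiple of $e_0$ for $r>3L$, and $\rho^dQ_0'$ jumps by $-1$ at $r=3L$. Thus
$$\rho^d(Q_0'e_0-Q_0e_0')=e_0(3L)\qquad(r_0<r<3L).$$
By §4, this gives $[Q]\gtrsim1$.

Let $\alpha,\alpha'$ be the normalized coefficients of $P,Q$ in (4.3). All non-zero modes of $P$ and $Q$ are multiples of the $e_j$. Hence (4.4) gives the inequalities required in Lemma 7.1. We also have $\|\alpha_{\pm1}\|=o(1)$. By that lemma and compactness of the unit spheres,
$$\sum_{\omega\ne0}\|T_\omega\|^2\ge c>0.\tag{7.2}$$

By (3.2), the phase $\Theta_\omega=\theta_\kappa+\theta_{\kappa'}$ depends only on $\omega=\kappa+\kappa'$, and $\Theta_0=0$. On $I$ we have $\rho^{-2}=\mu^2A^{-2}(1+o(1))$, and $z^2=\mu^2(1+o(1))$. Therefore (4.3) gives
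$$B_\xi(P,Q)=\ell\mu^2[P][Q]\,(X_\lambda,\zeta)_{\mathcal H},\tag{7.3}$$
where
$$X_\lambda=\Psi_\lambda+\chi T_0+o(1)\ \text{ in }\mathcal H,\qquad\Psi_\lambda=\chi\sum_{\omega\ne0}e^{i\Theta_\omega(r,\lambda)}T_\omega.\tag{7.4}$$
The tensors $T_\omega$ depend on $\lambda$.

We may replace $X_\lambda$ by its orthogonal projection onto $\mathcal V\otimes\mathbb C$. This preserves (7.3). It also preserves (7.4), because the two main terms have $r$-derivatives $O(\mu)$, while the cutoff frequency is of order $\mu L/\ell=\mu L^\eta$.

*Step 3. Almost orthogonality.* The phases occurring in $(\Psi_\lambda,\Psi_{\lambda'})$ are
$$\Phi=\Theta_\omega(\cdot,\lambda)-\Theta_{\omega'}(\cdot,\lambda').$$
If $\omega\ne\omega'$, then $|\Phi'|\ge c\mu$ and $|\Phi''|\le C\mu/L$. If $\omega=\omega'=\kappa+\kappa'\neq0$, we use
$$\partial_\lambda\partial_r\Theta_\omega=\frac{\omega}{\kappa\kappa'}+o(1),\qquad\partial_\lambda\partial_r^2\Theta_\omega=O(L^{-1}).$$
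These give $|\Phi'|\ge c|\lambda-\lambda'|$ and $|\Phi''|\le C|\lambda-\lambda'|/L$.

One integration by parts bounds the terms with $\omega\ne\omega'$ by $C/(\ell\mu)$. It bounds those with $\omega=\omega'$ and $\lambda\ne\lambda'$ by $C/(\ell|\lambda-\lambda'|)$. In each row and each column of the Gram matrix, these terms sum to at most
$$C\big(M/(\ell\mu)+L^{-\eta}\log M\big)=o(1).$$
By (7.2) and Schur's test, the Gram matrix of $(\Psi_\lambda)_{\lambda\in Z}$ is bounded below by a positive constant.

*Step 4. The probability.* Consider the operator $\mathbb C^Z\to\mathcal H$ with columns $X_\lambda$. By (7.4), it is the sum of three operators: one bounded below by a positive constant, one of rank at most $\dim\mathcal W$, and one of Hilbert–Schmidt norm $o(\sqrt M)$. By the min-max principle, at least $M/2$ of its singular values exceed a constant $c>0$.

Let $\mathsf X$ be the matrix of $\zeta\mapsto((X_\lambda,\zeta))_{\lambda\in Z}$ in a real orthonormal basis of $\mathcal V$. It has the same non-zero singular values. Since
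$$\operatorname{Re}(\mathsf X^*\mathsf X)=\tfrac12\big(\mathsf X^*\mathsf X+\overline{\mathsf X^*\mathsf X}\big)\ge\tfrac12\mathsf X^*\mathsf X,$$
the real-linear map $\mathsf X$ on $\mathcal V$ has at least $M/2$ singular values exceeding $c/2$.

On $\mathcal A_\pi$, (5.1), (7.3) and Step 2 confine $\mathsf X\zeta$ to a fixed ball of radius $\lesssim\tau e^t=e^{-t}$. So at least $M/2$ independent standard normal coordinates of $\zeta$ lie in fixed intervals of length at most $e^{-t/2}$. Thus $\mathbb P(\mathcal A_\pi)\le e^{-tM/4}$. ∎

#### 7.3. Proof of Proposition 3.1

Choose one representative in each cell of Lemma 6.1. Suppose $\zeta\in\mathcal A$ and $h+\tau\chi\zeta$ fails to separate some pair at level $m-1$. By Lemma 5.1, this pair satisfies (5.1) for every admissible $f$. By Lemma 6.1, so does the representative $\pi$ of its cell, with a larger fixed constant. Hence $\zeta\in\mathcal A_\pi$.

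By Lemmas 6.1 and 7.2, the probability of this happening is at most
$$\exp\big(Ct\mu L^{1-4\eta}-t\mu L^{1-3\eta}/16\big),$$
which tends to $0$. Since $\mathbb P(\mathcal A)\ge1/2$, for large $L$ some $\zeta\in\mathcal A$ gives an $h'=h+\tau\chi\zeta\in\mathcal G_0$ separating every pair at level $m-1$. By (7.1), $h'\to h$ as $L\to\infty$. ∎

### 8. Uniqueness of inverse scattering

We use the following theorem of Belishev and Kurylev [BK], which in the smooth case relies on Tataru's unique continuation theorem [T]. See [KKL, Chapter 3], and [KKLM] for the equivalence of the data.

**Theorem 8.1.** *Let $K_1,K_2$ be smooth compact connected Riemannian manifolds whose non-empty boundaries are identified isometrically. If $\Lambda_{K_1}(z)=\Lambda_{K_2}(z)$ for all $z\in\mathbb C_+$, then there is an isometry $K_1\to K_2$ equal to the identity on the boundary.*

*Proof of Theorem B.* Up to diffeomorphisms fixing the boundary, there are countably many compact manifolds with boundary $Y$. This holds because there are countably many compact smooth manifolds, and $\operatorname{Diff}(Y)$ has countably many components. Fix a reference metric on each.

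For two such connected manifolds $K_1,K_2$ and integers $a,q\ge1$, let $\mathcal P$ be the set of pairs satisfying:

- relative to the reference metrics, $g_1$ and $g_2$ lie between $q^{-1}$ and $q$ and have Lipschitz norm at most $q$;
- $\max_{|z-2i|\le1}\|\Lambda_{K_1}(z)-\Lambda_{K_2}(z)\|\ge1/q$.

This set is compact in $C^0$. Let $\mathcal Z=\mathcal Z(K_1,K_2,a,q)$ be the set of $h\in\mathcal G$ for which some pair in $\mathcal P$, attached at $r=a$, has $S_1\equiv S_2$.

The set $\mathcal Z$ is closed, by compactness of $\mathcal P$ and Lemma 1.2 (1).

It also has empty interior. Any non-empty open subset of $\mathcal G$ contains some $h\in\mathcal G_0$. By Lemma 2.2 (1), this $h$ separates all of $\mathcal P$ at level 2. Two applications of Proposition 3.1 give an $h''\in\mathcal G_0$ in the same open set that separates all of $\mathcal P$ at level 0. By Lemma 2.2 (2), $h''\notin\mathcal Z$.

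Let $\mathcal R$ be the complement of the union of these countably many sets $\mathcal Z$. By Baire's theorem it is a dense $G_\delta$.

Now let $h\in\mathcal R$, and let $\mathcal M_1,\mathcal M_2$ be smooth manifolds with cusp $g_h$ whose S-matrices agree on an interval. By Lemma 1.2 (2), $S_1\equiv S_2$. Cut both manifolds at a common large integer $r=a$.

If $\Lambda_{K_1}\not\equiv\Lambda_{K_2}$, then by analyticity they differ in the disc $|z-2i|\le1$. The pair then belongs to $\mathcal P$ for some $q$, which contradicts $h\in\mathcal R$. Hence Theorem 8.1 gives an isometry $K_1\to K_2$ fixing the boundary. It is the identity in boundary normal coordinates, so it joins smoothly with the identity on $\mathcal C_a$. This proves Theorem B, and with it Theorem A. ∎
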